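# An exponential lower bound on the top fan-in of depth-3 circuits of unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if an $n$-variate complex polynomial of degree $d$ is a sum of $k$ products of affine forms, then its coefficients have transcendence degree at most $n^2d\cdot\mathrm{poly}(k)$. The number of factors in the products is arbitrary. Consequently, almost every form of degree $n$ requires top fan-in $2^{\Omega(n)}$. This gives a negative answer to Kumar's question of whether top fan-in $\mathrm{poly}(n)$ always suffices when the formal degree is unrestricted. Earlier lower bounds in this setting were at most linear in $n$.

The main step is a theorem about sums of products of lines in the plane: once a few parameters are fixed, all lines that can still move lie on a curve of degree $O(k^5)$ in the dual plane.

## 1 Introduction

A depth-3 circuit represents a polynomial as
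$$f=\sum_{i=1}^k\prod_j \ell_{ij},\tag{1}$$
where the $\ell_{ij}$ are affine forms. The number $k$ is its *top fan-in*, and the largest degree of a product is its *formal degree*. Let $\mathrm{top}(f)$ be the least $k$ for which (1) holds over $\mathbb C$, whatever the formal degree. We first recall what large degree can achieve, and then what is known about lower bounds.

**Large formal degree:** Cancellations between long products can shrink a circuit greatly. Examples are Ben-Or's circuit for the elementary symmetric polynomials (see [NW97]) and the depth reduction of [GKKS13]. Kumar [Kum20] showed that every form is a *limit* of circuits of top fan-in two. He asked whether something similar holds for exact computation.

**Problem 1.1** ([Kum20], Section 4 of the arXiv version). Does every homogeneous $f\in\mathbb C[x_1,\dots,x_n]$ satisfy $\mathrm{top}(f)\le \mathrm{poly}(n)$?

**Lower bounds:** Restricting to hyperplanes gives $\mathrm{top}(\sum_{i\le n} x_iy_i)=\Omega(n)$ (see [SW01, Kum20]). This method spends a variable on each product, so it cannot go beyond a linear bound. The exponential bounds of [GK98] need a fixed finite field. The superpolynomial bounds of [LST21] concern the size of the circuit, which limits its degree.

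Even counting parameters fails here. The polynomials with $\mathrm{top}(f)\le k$ form an infinite union of constructible sets, one for each formal degree. By Kumar's theorem this union is dense in the space of forms already for $k=2$. To our knowledge, no superlinear lower bound was known, even nonconstructively.

### 1.1 Our Result

Let $\mathrm{trdeg}(f)$ be the transcendence degree over $\mathbb Q$ of the coefficients of $f$.

**Theorem 1.2.** There is an absolute constant $c$ such that every $f\in\mathbb C[x_1,\dots,x_n]$ of degree $d\ge1$ satisfies
$$\mathrm{trdeg}(f)\le n^2d\,\big(2\,\mathrm{top}(f)\big)^c .$$

The same holds over any field of characteristic zero, since the constants of a circuit generate a field that embeds in $\mathbb C$.

**Corollary 1.3.** Let $N=\binom{n+d-1}{d}$. If the $N$ coefficients of a form $f$ of degree $d$ are algebraically independent, then
$$\tfrac12\big(N/(n^2d)\big)^{1/c}\le \mathrm{top}(f)\le N .$$

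The hypothesis holds for almost every form. By the Lindemann–Weierstrass theorem, it also holds when the coefficients are $e^{\sqrt p}$ for distinct primes $p$. The lower bound is $2^{\Omega(n)}$ for $d=n$, and it is $d^{\Omega(1)}$ for $n=3$. So the answer to Problem 1.1 is negative. We do not obtain lower bounds for polynomials with integer coefficients, such as the permanent.

We deduce Theorem 1.2 from a statement about the plane. A *derivation* is an additive map $\nabla$ from $\mathbb C$ to a finite-dimensional complex vector space $\Omega$ that satisfies the Leibniz rule. One can think of $\nabla a$ as the gradient of $a$ with respect to the parameters of a family.

**Theorem 1.4.** Let $k\ge2$ and $d\ge1$, and let $\ell_e=t-a_e-b_ey$, for $e\in E$, be finitely many distinct lines. Suppose that $f=T_1+\dots+T_{k-1}$ has degree at most $d$, where $T_i=c_i\prod_e\ell_e^{\nu_{ie}}$ and $c_i\neq0$. Assume that $\sum_i\nu_{ie}T_i\ne0$ for every $e$.

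Then for every derivation $\nabla:\mathbb C\to\Omega$ there are a subspace $Z\subseteq\Omega$ of dimension at most $d\cdot\mathrm{poly}(k)$ and a curve $\Gamma\subset\mathbb C^2$ of degree at most $66k^5$ such that, for every $e$,
$$(a_e,b_e)\in\Gamma\qquad\text{or}\qquad \nabla a_e,\nabla b_e\in Z.$$

The curve cannot be omitted, because sums of univariate polynomials give identities with arbitrarily many moving lines.

### 1.2 Proof Idea

Applying $\nabla$ to the circuit gives a linear relation $u\cdot g=0$. The vector $u$ lists the products, and $g$ lists their logarithmic variations. The entries of $g$ take values in $\Omega$, but the pole along any one line involves only two dimensions of $\Omega$.

A degree count on $\mathbb P^1$ then shows that some other combinations $v\cdot g$, with $v$ of smaller degree than $u$, satisfy differential equations of low order. Most poles of such a combination either depend on few parameters or are characteristic for the equations. We fix those parameters and put the characteristic lines on a curve $\Gamma$.

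This has to be repeated, since the syzygies of $u$ may have up to $k-1$ different degrees. The main difficulty is that the lines already on $\Gamma$ become an error term in the relation. A direct treatment multiplies $\deg\Gamma$ by $\mathrm{poly}(k)$ in each round, which is too costly over $k$ rounds. We therefore run it for only a constant number of rounds, use the outcome to enclose the error term in a space of small height, and discard the new curves. With this space available, the round can be redone at an *additive* cost.

### 1.3 On the relation to earlier work

The rank bounds of [DS07, KS09, SS13] limit the dimension spanned by the linear forms in an identity. They give no information when $k>n$, whereas Theorem 1.4 has content for all $k$ in two variables.

Several ingredients are classical. Wronskians are a standard tool for vanishing sums [BM86]. Lemma 2.4 is a version of the inflection argument for counting invariant lines (see [Per01]). Step 1 in Section 3 is a two-variable case of Gotzmann persistence [Got78] and Buchberger's criterion. Combining several independent generic projections, as in Section 4, also appears in [PS20]. The one deep result we use is Theorem 2.3.

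### 1.4 Organization

Section 2 collects the tools. Section 3 describes the poles of solutions of differential equations. Section 4 derives Theorem 1.2 from Theorem 1.4, which is proved in Section 5. Section 6 lists open questions.

## 2 Preliminaries

We write $\mathrm{poly}(\cdot)$ for a quantity bounded by a fixed polynomial in its arguments. No bound depends on $\dim\Omega$ or on the formal degree. Put $\mathbb F=\mathbb C(y)$, $K=\mathbb F(t)$ and $\Omega_K=\Omega\otimes K$. A *polynomial vector* has entries in $\mathbb F[t]$, and its degree is its degree in $t$.

### 2.1 Heights

We use vector bundles on the projective $t$-line over $\mathbb F$. Every such bundle is a sum of line bundles $\mathcal O(\mu)$. If all summands have degree at least $\mu$, then every quotient bundle has degree at least $\mu$ times its rank.

A subspace $V\subseteq K^N$ is the generic fiber of a subbundle of $\mathcal O^N$. Its *height* $\mathrm{ht}(V)$ is the degree of the quotient bundle. This equals the largest degree of a maximal minor of a basis of the module $V\cap\mathbb F[t]^N$. It is at most the sum of the degrees in any polynomial basis of $V$. The quotient bundle is globally generated, so each of its subsheaves has degree at most $\mathrm{ht}(V)$.

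The derivations $\partial_t,\partial_y$ preserve all local rings of this projective line, and they do not increase pole orders at infinity.

### 2.2 Differential Operators

Let $\mathcal D=K[\partial_t,\partial_y]$, and let $\mathcal D_i$ consist of the operators of order at most $i$. The order-$i$ *symbol* of $P\in\mathcal D_i$ lies in the space $\mathcal S_i$ of forms of degree $i$ in $K[\xi,\eta]$.

For a vector or a set of vectors $G$ in $\Omega_K$, let $J_r(G)$ be the $K$-span of all derivatives of order at most $r$. For a vector $G$ and a subspace $V\subseteq\Omega_K$, let $I_i(G,V)\subseteq\mathcal S_i$ be the space of symbols of those $P\in\mathcal D_i$ with $PG\in V$. Write $I_i(G)=I_i(G,0)$. These constructions commute with extending scalars to the algebraic closure $\overline K$.

A subspace of $\Omega_K$ stable under $\mathcal D$ is spanned by *constant* vectors, that is, by elements of $\Omega$. To see this, differentiate a reduced echelon basis.

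**Claim 2.1.** If $0\ne I\subseteq\mathcal S_i$, then $\dim \mathcal S_1I\ge\dim I+1$. Equality implies $I=\chi\mathcal S_e$ for some form $\chi$ and some $e$.

*Proof.* Divide by the gcd, and let $e$ be the resulting degree. The kernel of $I\otimes\mathcal O\to\mathcal O(e)$ on $\mathbb P^1_K$ is a sum of $\dim I-1$ bundles $\mathcal O(-e_l)$, with $e_l\ge1$ and $\sum e_l=e$. So $\dim\mathcal S_1I=2\dim I-\#\{l:e_l=1\}$. Equality in the claim forces $\dim I=e+1$. ∎

**Claim 2.2.** Suppose that $\dim (J_r(G)+V)/V\le\tau(r+1)/2$ and $r\ge\max(1,2\tau)$. Then for some $i\in[r/2,r]$, the space $I_i(G,V)$ is nonzero and its gcd has degree at most $\tau$.

*Proof.* The dimension equals $\sum_{i\le r}\mathrm{codim}\,I_i(G,V)$. So some $i\in[r/2,r]$ has codimension at most $\tau<i+1$. The degree of the gcd is at most the codimension. ∎

Let $A=\mathbb C[t,y][\partial_t,\partial_y]$ be the Weyl algebra. For a left ideal $\mathfrak a$, the characteristic variety $\mathrm{Ch}(A/\mathfrak a)\subseteq\mathbb C^4$ is the zero set of the symbols of the elements of $\mathfrak a$. A module $M$ is *holonomic* if its characteristic variety has dimension at most $2$. In that case $K\otimes M$ has finite dimension over $K$.

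**Theorem 2.3** (Kashiwara, Gabber; see [HTT08, Section 2.3]). Every finitely generated $A$-module $M$ has a holonomic submodule $M_0$ such that every irreducible component of $\mathrm{Ch}(M/M_0)$ has dimension at least $3$.

### 2.3 Curves of Lines

We identify the line $t=a+by$ with the point $(a,b)$. A curve $\Gamma$ of degree $\delta$ is given by a squarefree polynomial $F(a,b)$. The polynomial $F(t-by,b)$ is also squarefree. It has total degree $\delta$ in $(t,b)$, and its coefficient of $b^\delta$ is a nonzero element of $\mathbb C[y]$. Let $\chi_\Gamma\in\mathcal S_\delta$ be the form with $\chi_\Gamma(1,-b)=F(t-by,b)$.

We say that $\Psi\in\mathbb C[t,y,b]$ *vanishes along* the line $(a_0,b_0)$ if $\Psi(a_0+b_0y,y,b_0)\equiv0$.

**Lemma 2.4.** Let $\Psi\ne0$ have degree at most $p$ in $t$ and at most $q$ in $b$. There is a possibly empty curve $F=0$, with $F(t-by,b)$ dividing $\Psi$, that contains all but $p(2q+1)$ of the lines along which $\Psi$ vanishes.

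*Proof.* Along each such line some irreducible factor $\Theta$ of $\Psi$ vanishes, and so does $\Theta'=(\partial_y+b\partial_t)\Theta$. In the coordinates $(a,b,y)$, with $a=t-by$, this is the derivative of $\Theta$ in $y$.

If $\Theta'=0$, then $\Theta$ is a polynomial in $a,b$, and we include it in $F$. Otherwise $\Theta$ and $\Theta'$ are coprime. Each line gives a different common zero $(a_0+b_0y,b_0)\in\mathbb F^2$. By Bézout's theorem on $\mathbb P^1\times\mathbb P^1$ there are at most $(2q+1)\deg_t\Theta$ of these. Now sum over the factors. ∎

### 2.4 Waves

Let $\beta_1,\dots,\beta_\delta\in\overline K$ be the roots of $F(t-by,b)$. The *directions* of $\Gamma$ are the derivations $\partial_j=\partial_y+\beta_j\partial_t$. The product of their symbols is proportional to $\chi_\Gamma$. Implicit differentiation gives $\partial_j\beta_j=0$, and hence $\partial_j(t-\beta_jy)=0$.

**Definition 2.5.** A *$\Gamma$-wave of width $w$* is a vector $Y=X_1+\dots+X_\delta$, where each $X_j$ lies in a $\partial_j$-stable subspace of $\Omega\otimes\overline K$ of dimension at most $w$.

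If $W$ is $\partial_j$-stable, then $J_r(W)$ is spanned by the $t$-derivatives of order at most $r$ of a basis of $W$. So its dimension is at most $(r+1)\dim W$. It is again $\partial_j$-stable, because $[\partial_j,\partial_t]=-(\partial_t\beta_j)\partial_t$.

**Lemma 2.6.** Let $Y=\sum X_j$ be a $\Gamma$-wave of width $w$, and put $\kappa=w\delta\geq1$. The following hold over $\overline K$.

1. $\chi_\Gamma^w\mathcal S_{i-\kappa}\subseteq I_i(Y)$ for every $i\ge2\kappa^2$.
2. Let $M=\delta\kappa^2$. For some $m\le M$, every form of degree $m$ is the symbol of an operator $P\in\mathcal D_m$ such that $PX_j\in J_M(Y)$ for all $j$.

*Proof.* Choose a monic operator $Q_j\in\overline K[\partial_j]$ of order $w$ that kills $X_j$. Consider the diagonal map
$$\Theta_i:\mathcal D_i\to\bigoplus_j\mathcal D_i/\mathcal D_{i-w}Q_j .$$
For $i\ge\kappa$, the induced map on symbols is onto by the Chinese remainder theorem, and its kernel is $\chi_\Gamma^w\mathcal S_{i-\kappa}$. The snake lemma gives an exact sequence
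$$\ker\Theta_i\to\chi_\Gamma^w\mathcal S_{i-\kappa}\to\mathrm{coker}\,\Theta_{i-1}\to\mathrm{coker}\,\Theta_i\to0 .$$
The target of $\Theta_{\kappa-1}$ has dimension at most $\kappa^2$. From there on the cokernels have nonincreasing dimension, so the last map is injective for some $i\in[\kappa,\kappa+\kappa^2]$. For this $i$ the first map is onto. Elements of $\ker\Theta_i$ kill $Y$, and composing them with derivatives proves part 1.

For part 2, consider those $P\in\mathcal D_M$ such that, for every $j$, the tuple with $P$ in position $j$ and zeros elsewhere equals $\Theta_M(P_j)$ for some $P_j$. These operators satisfy $PX_j=P_jY$. They form a subspace of codimension at most $\delta\kappa^2=M$. Hence this subspace realizes all symbols in at least one of the orders $0,\dots,M$. ∎

## 3 Structure theorem for the poles of a solution

The next theorem says that the poles of a solution of a low-order equation lie along the characteristics of a form whose coefficients have small degree.

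**Theorem 3.1.** Let $G=G_0+\sum_{e=1}^s w_e/\ell_e\in\Omega_K$, where $G_0$ is a polynomial vector of degree at most $h$ and the lines $\ell_e$ are distinct. Assume that $0\ne w_e\in\Omega_e\otimes\mathbb F$, where $\Omega_e\subseteq\Omega$ has dimension at most $2$. Suppose that $I_\rho(G)\ne0$, that $r\ge4\rho\ge4$, and that $J_{2r}(G)$ contains no nonzero constant vector.

Then there is a nonzero $\psi\in\mathbb C[t,y,\xi,\eta]$, homogeneous in $(\xi,\eta)$, such that:

1. $\psi$ divides every element of $I_\rho(G)$ in $K[\xi,\eta]$;
2. $\psi(t,y,1,-b)$ vanishes along every $\ell_e$;
3. $\deg_t\psi\le4(2s+\rho h)/r$.

*Proof.* Let $\mathfrak J_i\subseteq\mathcal D_i$ be the space of operators that kill $G$, and write $I_i=I_i(G)$. By Claim 2.1, $\mathrm{codim}\,I_i$ is nonincreasing for $i\ge\rho$, and it is at most $\rho$ for all $i$. Choose $q\in[r,r+\rho]$ with $\mathrm{codim}\,I_q=\mathrm{codim}\,I_{q+1}$. The same claim gives $I_q=\chi\mathcal S_p$ and $I_{q+1}=\chi\mathcal S_{p+1}$ for some $\chi$ and $p$.

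Let $\psi$ be the gcd, in $\mathbb C[t,y,\xi,\eta]$, of the leading symbols of all nonzero elements of $A\cap\mathfrak J_q$. Part 1 is then immediate.

**Step 1: a left ideal with known symbols.** Choose $P_0,\dots,P_p\in\mathfrak J_q$ with symbols $\chi\xi^{p-l}\eta^l$. Put
$$\mathfrak E=\mathfrak J_{q-1}+\mathrm{span}_K\{\partial_t^iP_l,\ \partial_t^i\partial_y^jP_p\ :\ i\ge0,\ j\ge1,\ 0\le l\le p\}.$$
The listed operators have linearly independent symbols, which span the multiples of $\chi$ in each degree $\ge q$. Hence these multiples are exactly the symbols of $\mathfrak E$ in those degrees, and $\mathfrak J_{q+1}\subseteq\mathfrak E$.

The space $\mathfrak E$ is closed under left multiplication by $\partial_t$. It is also closed under $\partial_y$, since $\partial_y\partial_t^iP_l\in\partial_t^i\mathfrak J_{q+1}$. So $\mathfrak E$ is a left ideal, and it kills $G$.

Every finite-dimensional submodule of $\mathcal D/\mathfrak E$ lies in the image of $\mathcal D_{q-1}$. Indeed, let $P$ be a representative of least order of a class outside this image. Its symbol is not divisible by $\chi$. Let $\partial$ be a constant vector field whose symbol is coprime to $\chi$. Then the classes of $P,\partial P,\partial^2P,\dots$ are linearly independent.

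**Step 2: the poles.** Apply Theorem 2.3 to $M=A/(A\cap\mathfrak E)\subseteq\mathcal D/\mathfrak E$, which maps onto $AG$. By Step 1, the image of $M_0$ spans a $\mathcal D$-stable subspace of $J_q(G)$. This subspace is spanned by constant vectors, so it is zero. Thus $\mathrm{Ch}(AG)\subseteq\mathrm{Ch}(M/M_0)$.

The variety $\mathrm{Ch}(M)$ lies in the union of $\{\psi=0\}$ and a set of dimension at most $2$. All components of $\mathrm{Ch}(M/M_0)$ have dimension at least $3$, so $\mathrm{Ch}(AG)\subseteq\{\psi=0\}$.

Now let $P\in A$ have order $i$ and kill $G$. The coefficient of $\ell_e^{-i-1}$ in $PG$ shows that the symbol of $P$, evaluated at $(\xi,\eta)=(1,-b_e)$, vanishes on $\ell_e$. So the points $(t,y,1,-b_e)$ with $(t,y)$ on $\ell_e$ lie in $\mathrm{Ch}(AG)$. This proves part 2.

**Step 3: the degree.** Regard $\mathfrak J_q$ as a subspace of $\mathcal D_q$ with its monomial basis. Its height is the degree of the sheaf generated by the derivatives of $G$ of order at most $q$. This sheaf has rank at most $\rho(q+1)$. Its polar parts at $\ell_e$ have order at most $q+1$ and take values in $\Omega_e$. So it has a subsheaf of colength at most $2s(q+1)$ contained in $\Omega\otimes\mathcal O(h)$. Therefore
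$$\mathrm{ht}(\mathfrak J_q)\le(q+1)(2s+\rho h).$$

For a lower bound, take a basis of the $\mathbb F[t]$-module of polynomial elements of $\mathfrak J_q$ that is compatible with the filtration by order. The symbols of its $\dim I_i$ elements of order $i$ are $\psi$ times independent forms with polynomial coefficients. Multiplication by $t^{-\deg_t\psi}\psi$ is regular and injective at $t=\infty$. Hence the coefficient matrix of these symbols has a maximal minor of degree at least $\dim I_i\cdot\deg_t\psi$.

The product of these minors over $i$ is a block triangular maximal minor of the whole basis. Thus $\mathrm{ht}(\mathfrak J_q)\ge\dim\mathfrak J_q\cdot\deg_t\psi$. Finally,
$$\dim\mathfrak J_q\ge(q+1)\left(\tfrac{q+2}2-\rho\right)\ge(q+1)\tfrac r4,$$
which proves part 3. ∎

## 4 The lower bound on the top fan-in

In this section we prove Theorem 1.2, assuming Theorem 1.4. We need one fact about generic projections.

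**Claim 4.1.** Let $L\subset\mathbb C$ be a field, and let $(a_e,\mathbf b_e)\in L\times L^{n-1}$ be finitely many points with distinct $a_e$. Let the entries of $\lambda\in\mathbb C^{n-1}$ be algebraically independent over $L$. Suppose that the points $(a_e,\lambda\cdot\mathbf b_e)$ lie on a curve of degree $\delta$. Then for $d\ge1$, the polynomials of degree at most $d$, restricted to the points $(a_e,\mathbf b_e)$, span a space of dimension at most $3d\delta^2$.

*Proof.* Let $F(a,z)$ be a squarefree equation of the curve. A component $a=\text{const}$ contains at most one of the points. Applying Bézout's theorem to the rest of the curve, we find that $F_z$ vanishes at no more than $\delta^2$ of the points.

Extend $\partial/\partial\lambda_l$ to a derivation of $\mathbb C$ that kills $L$, and let $F_l$ be the result of applying it to the coefficients of $F$. Differentiating $F(a_e,\lambda\cdot\mathbf b_e)=0$ gives $b_{el}=-F_l/F_z$ at each remaining point. On those points, a polynomial of degree at most $d$ therefore equals $F_z^{-d}$ times a polynomial in $(a,z)$ of degree at most $d\delta$. Modulo $F$, the latter span a space of dimension at most $\delta(d\delta+1)$. ∎

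*Proof of Theorem 1.2.* The case $n=1$ is trivial. Let $k=\mathrm{top}(f)$, and write $f=\sum_{i\le k}T_i$ with $T_i=c_i\prod_e\ell_e^{\nu_{ie}}$. Here the $\ell_e$ are nonconstant and pairwise nonproportional, and each occurs in some product. By minimality the $T_i$ are linearly independent, so $\sum_i\nu_{ie}T_i\neq0$ for every $e$.

After a general affine change of variables over $\mathbb Q$ and a rescaling, we may assume that
$$\ell_e=x_1-a_e-\mathbf b_e\cdot\mathbf x',\qquad \mathbf x'=(x_2,\dots,x_n),$$
with the $a_e$ distinct and nonzero. Let $L$ be the field generated by all $c_i$, $a_e$ and $\mathbf b_e$. Choose vectors $\lambda^1,\dots,\lambda^{n-1}\in\mathbb C^{n-1}$ whose entries are algebraically independent over $L$.

Let $N=\mathrm{trdeg}(f)$, and let $z_1,\dots,z_N$ be algebraically independent coefficients of $f$. Extend these and the entries of the $\lambda^p$ to a transcendence basis of $\mathbb C$. Then $\nabla=(\partial/\partial z_1,\dots,\partial/\partial z_N)$ is a derivation into $\Omega=\mathbb C^N$. It kills the $\lambda^p$, and the coefficients of $\nabla f$ span $\Omega$.

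For each $p$, substitute $x_1=t$ and $\mathbf x'=y\lambda^p$. Nonzero polynomials over $L$ remain nonzero, so Theorem 1.4 applies with $k+1$ in place of $k$. It gives a subspace $Z_p$ and a curve $\Gamma_p$ of degree at most $\delta=66(k+1)^5$. Put $Z=\sum_p Z_p$.

Assign $e$ to the set $E_p$ for the first $p$ with $(a_e,\lambda^p\cdot\mathbf b_e)\in\Gamma_p$. If there is no such $p$, then all coefficients of $\nabla\ell_e$ lie in $Z$, because the $\lambda^p$ form a basis. Hence, modulo $Z$,
$$\nabla f=\sum_iT_i\Big(\frac{\nabla c_i}{c_i}+\sum_p\sum_{e\in E_p}\nu_{ie}\frac{\nabla\ell_e}{\ell_e}\Big).$$

Expand this at the origin up to degree $d$. The coefficient of a given monomial in $1/\ell_e$ is $a_e^{-d-1}Q(a_e,\mathbf b_e)$, where $Q$ has degree at most $d$ and does not depend on $e$. So $\Omega/Z$ is spanned by the $\nabla c_i$ and the vectors
$$\sum_{e\in E_p}\nu_{ie}\,a_e^{-d-1}Q(a_e,\mathbf b_e)\,\nabla\gamma_e ,$$
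where $\deg Q\le d$ and $\gamma$ is one of the $n$ coordinates of $(a,\mathbf b)$. By Claim 4.1,
$$N\le\dim Z+k+k(n-1)n\cdot3d\delta^2\le n^2d\,(2k)^c .\qquad∎$$

## 5 Proof of Theorem 1.4

Put $u=(T_1,\dots,T_{k-1},-1)$ and $\nu_e=(\nu_{1e},\dots,\nu_{k-1,e},0)$. Define
$$g_i=\frac{\nabla c_i}{c_i}-\sum_e\nu_{ie}\frac{\nabla a_e+y\nabla b_e}{\ell_e}\quad(i<k),\qquad g_k=\nabla f .$$
Then $u\cdot g=0$, and $u\cdot\nu_e\ne0$ for every $e$.

A *state* is a pair $(Z,\Gamma)$. We start with $Z=0$ and an arbitrary curve of degree one. We always work modulo $Z$, and keep the name $\Omega$ for the quotient. To *freeze* vectors is to add them to $Z$. The *cost* of a step is the increase in $\dim Z$.

A line is *live* if it is not on $\Gamma$ and $\nabla\ell_e\ne0$. We write $s$ for the number of live lines and $\delta=\deg\Gamma$. Our goal is $s=0$, which can always be reached at cost $2s$.

Let $g'$ be obtained from $g$ by deleting the terms of the lines on $\Gamma$. The error term is $X=u\cdot g'$.

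**Claim 5.1.** $X$ is a $\Gamma$-wave of width $4k$.

*Proof.* Since $u\cdot g=0$, the vector $X$ is the sum of $(u\cdot\nu_e)(\nabla a_e+y\nabla b_e)/\ell_e$ over the lines on $\Gamma$. Let $F$ be the equation of $\Gamma$, let $\Phi(b)=F(t-by,b)$, and put $\varphi_j=1/\Phi'(\beta_j)$.

If $F(a,b_e)\equiv0$, then $b_e=\beta_j$ for some $j$, and $\partial_j$ kills $1/\ell_e$. Otherwise write $F(a,b_e)=(a-a_e)F_e(a)$. Expanding $F_e(t-by)/\Phi(b)$ in partial fractions and setting $b=b_e$ gives
$$\frac1{\ell_e}=\sum_j\varphi_j\cdot\frac{F_e(t-\beta_jy)}{b_e-\beta_j}.$$
The last fraction is killed by $\partial_j$. Collecting terms, $X=\sum_j X_j$, where $X_j$ is a combination of vectors killed by $\partial_j$ with the $4k$ coefficients $u_i,\ yu_i,\ \varphi_ju_i,\ y\varphi_ju_i$. ∎

The same proof applies to the sum over any subset of the lines on $\Gamma$.

Write the subbundle of $\mathcal O^k$ orthogonal to $u$ as $\bigoplus_{i=1}^{k-1}\mathcal O(-\mu_i)$, with $0\le\mu_1\le\dots\le\mu_{k-1}$. Set $\mu_0=0$ and $\mu_k=\infty$. For $0\le j<k$, let $\mathcal U_j\subseteq\mathcal O^k$ be the annihilator of the first $j$ summands, and put
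$$h_j=d+\mu_1+\dots+\mu_j .$$
The bundle $\mathcal U_j$ has degree $d-h_j$, so its summands have degrees in $[d-h_j,0]$. It contains the line subbundle $\langle u\rangle$, and
$$\mathcal U_j/\langle u\rangle\cong\bigoplus_{i>j}\mathcal O(\mu_i).\tag{2}$$

The generic fiber of $\mathcal U_j$ contains $u$ and has a polynomial basis of degree at most $h_j-d$. A general combination of this basis gives a vector $v_j\in\mathbb C[t,y]^k$, of degree at most $h_j-d$ in $t$, with $v_j\cdot\nu_e\neq0$ for all $e$. Fix it, and set $G_j=v_j\cdot g'$.

Call a live line *visible* for $j$ if $\ell_e$ does not divide $v_j\cdot\nu_e$. Then $G_j$ has the form required in Theorem 3.1, with $h=h_j$, and its poles are the visible lines.

### 5.1 Removing lines

We treat the invisible lines first.

**Lemma 5.2.** At cost $\mathrm{poly}(k)$, and increasing $\delta$ by at most $k^2$, we can ensure that at most $k^3h_j$ live lines are invisible for $j$.

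*Proof.* Let $f_1,\dots,f_k$ be the entries of $v_j$, viewed as polynomials in $y$ over $\mathbb C(a,b)$ through $t=a+by$. Choose a maximal linearly independent subfamily $(f_i)_{i\in I}$, and write $f_l=\sum_{i\in I}R_{il}(a,b)f_i$ for $l\notin I$.

Let $\Psi\ne0$ be the Wronskian of the subfamily. In the coordinates $(t,y,b)$ it is formed with $\partial_y+b\partial_t$. So it has degree at most $kh_j$ in $t$ and at most $\binom k2$ in $b$.

By Cramer's rule, $R_{il}=\Psi_{il}/\Psi$ for another such Wronskian $\Psi_{il}$. If $R_{il}\neq0$, its reduced numerator divides $\Psi_{il}$ and its reduced denominator divides $\Psi$. Both therefore have total degree at most $\binom k2$ in $(a,b)$. So the $R_{il}$ are defined over a field $L_0$ with $\mathrm{poly}(k)$ generators. Freeze the images of these generators under $\nabla$. Then $\nabla$ vanishes on all numbers algebraic over $L_0$.

Suppose that $\ell_e$ is live and invisible, and that $\Psi$ does not vanish along it. Then the $R_{il}$ are regular at $(a_e,b_e)$, and the $f_i$ with $i\in I$ remain independent on $\ell_e$. So $(a_e,b_e)$ solves
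$$\nu_{ie}+\sum_{l\notin I}R_{il}(a,b)\,\nu_{le}=0\qquad(i\in I).$$
These equations are defined over $L_0$, because the $\nu_{ie}$ are integers. Since $\ell_e$ is live, $(a_e,b_e)$ is not algebraic over $L_0$, so there are infinitely many solutions. Each is a line on which $v_j\cdot\nu_e$ vanishes. This contradicts $v_j\cdot\nu_e\ne0$.

Thus $\Psi$ vanishes along every live invisible line. Add the curve given by Lemma 2.4 to $\Gamma$. ∎

Call $G_j$ *$(\rho,\tau)$-tame* if $\rho\geq 1$, $I_\rho(G_j)\ne0$, and the gcd of $I_\rho(G_j)$ divides $\chi_\Gamma^w\chi_0$ for some $w$ and some nonzero form $\chi_0$ of degree at most $\tau$.

**Lemma 5.3.** Let $G_j$ be $(\rho,\tau)$-tame, and let $B\ge2$ be an integer. At cost $\mathrm{poly}(k,\rho,B)$, and increasing $\delta$ by at most $\tau+k^2$, we can reduce the number of live lines to at most $2k^3h_j+s/B$. If $\tau<1$, the term $s/B$ can be omitted.

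*Proof.* Put $r=24\rho^2B$, and freeze all constant vectors in $J_{2r}(G_j)$. In the quotient this space contains no nonzero constant vector. Let $s'\le s$ be the number of visible lines that remain.

Apply Theorem 3.1, and then Lemma 2.4 to $\psi(t,y,1,-b)$. We get a curve that contains all visible lines, with at most
$$(2\rho+1)\cdot4(2s'+\rho h_j)/r\le(s'+h_j)/B$$
exceptions. The equation of its components outside $\Gamma$ divides $\chi_0(1,-b)$, so these have total degree at most $\tau$. Add them to $\Gamma$. At most $h_j+s/B$ visible lines stay live.

If $\tau<1$, there are no such components. Then $s'\le(s'+h_j)/2$, that is, $s'\le h_j$. In both cases Lemma 5.2 finishes the proof. ∎

### 5.2 Finding differential equations

**Lemma 5.4.** Let $\chi\in\mathcal S_\kappa$ be a nonzero form whose coefficients are polynomials in $t$ of degree at most $\kappa$. Let $\kappa\le m\le r$, and let $V\subseteq\Omega_K$ satisfy $\chi\mathcal S_{i-\kappa}\subseteq I_i(X,V)$ for $m\le i\le r$. If $\mu_j\le\theta\le\mu_{j+1}$ and $\theta\ge2(\kappa+d)$, then
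$$\dim\frac{J_r(G_j)+V}V\le3k^2m^2+(r+1)\Big(3k^2\kappa+\frac{4s}\theta\Big)+\frac{2\,\mathrm{ht}(V)}\theta .$$

*Proof.* Let $\mathcal U=\mathcal U_j(-d)$ be the sheaf of sections of $\mathcal U_j$ that vanish to order $d$ at infinity. Its summands have degree at least $-h_j\ge-k\theta$. Let $\mathcal F_i$ be the subsheaf of the constant sheaf $\Omega_K/V$ generated by the derivatives of order at most $i$ of $v\cdot g'$, for local sections $v$ of $\mathcal U$. It suffices to bound the rank of $\mathcal F_r$.

These derivatives are regular away from the live lines. At each live line, their polar parts have order at most $r+1$ and take values in the span of $\nabla a_e,\nabla b_e$. So a subsheaf of $\mathcal F_r$ of colength at most $2s(r+1)$ lies in the image of $\Omega\otimes\mathcal O$. Hence
$$\deg\mathcal F_r\le2s(r+1)+\mathrm{ht}(V).\tag{3}$$

Let $\mathcal N_i$ be $\mathcal F_i/\mathcal F_{i-1}$ modulo torsion, with $\mathcal F_{-1}=0$, and let $n_i$ be its rank. Then $\deg\mathcal F_r\ge\sum_{i\le r}\deg\mathcal N_i$. By the Leibniz rule, $v\otimes\xi^p\eta^{i-p}\mapsto\partial_t^p\partial_y^{i-p}(v\cdot g')$ defines an $\mathcal O$-linear surjection $\mathcal U^{i+1}\to\mathcal N_i$. Therefore
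$$\sum_{i<m}n_i\le km^2,\qquad\sum_{i<m}\deg\mathcal N_i\ge-k^2m^2\theta .$$

For $i\ge m$, multiplication by $\chi$ gives a map $\mathcal U(-\kappa)^{i-\kappa+1}\to\mathcal N_i$ whose image has corank at most $k\kappa$. By hypothesis it kills the multiples of $u$. By (2), its image is thus a quotient of a sum of line bundles of degree at least $\theta-d-\kappa\ge\theta/2$. The quotient of $\mathcal N_i$ by the saturation of this image is a quotient of $\mathcal U^{i+1}$. So
$$\deg\mathcal N_i\ge\tfrac\theta2(n_i-k\kappa)-k^2\kappa\theta .$$
Sum these inequalities, compare with (3), and solve for $\sum_i n_i$. ∎

### 5.3 A step with multiplicative loss

In the next lemma it is essential that the new degree is *linear* in $\delta+B$.

**Lemma 5.5.** There is an absolute constant $c_1$ with the following property. For every integer $B\ge2$, at cost $d\cdot\mathrm{poly}(k,\delta,B)$, we can enlarge $\Gamma$ to a curve of degree at most $k^{c_1}(\delta+B)$ so that at most $s/B$ lines stay live.

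*Proof.* Put $\kappa=4k\delta$ and $\theta=s/(4k^4B)$. If $\theta<2(\kappa+d)$, we can afford to freeze all live lines. Otherwise choose $j$ with $\mu_j\le\theta\le\mu_{j+1}$.

By Claim 5.1 and Lemma 2.6(1), Lemma 5.4 applies with $V=0$, $\chi=\chi_\Gamma^{4k}$ and $m=2\kappa^2$. Take
$$\tau=6+6k^2\kappa+32k^4B,\qquad r=\max(k^2m^2,2\tau).$$
Then $\dim J_r(G_j)\le\tau(r+1)/2$. By Claim 2.2, $G_j$ is $(\rho,\tau)$-tame for some $\rho\le r$. Lemma 5.3, with $2B$ in place of $B$, leaves at most $2k^4\theta+s/(2B)=s/B$ live lines. ∎

### 5.4 A step with additive loss

We now show that a larger curve with few live lines yields a space of small height that absorbs the error term of the *original* curve.

**Lemma 5.6.** Let $\Gamma^*\supseteq\Gamma$ have degree $\delta^*$, and suppose that the state $(Z,\Gamma^*)$ has $s^*$ live lines. Put $p=(k\delta^*)^{c_2}$, where $c_2$ is a sufficiently large absolute integer. There are $m\le p$ and a subspace $H\subseteq\Omega_K$ such that $I_m(X,H)=\mathcal S_m$ and, for every $r$:

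1. all elements of $J_r(H)$ are $\Gamma$-waves of width $p(r+1)$;
2. $\mathrm{ht}(J_r(H))\le p(s^*+d)(r+1)$.

*Proof.* Let $g^*$ be the vector $g'$ of the state $(Z,\Gamma^*)$. Apply Claim 5.1 to $\Gamma$ and, separately, to the other components of $\Gamma^*$. This writes $Y=u\cdot g^*$ as a $\Gamma^*$-wave $\sum_jX_j$ of width $4k$, in which the terms belonging to directions of $\Gamma$ add up to $X$.

Take $M$ and $m$ from Lemma 2.6(2). Put $M'=M+4k(M+1)$ and $V=J_{M'}(g_1^*,\dots,g^*_k)$. Let $W_j$ be the largest $\partial_j$-stable subspace of $V\otimes\overline K$.

For each operator $P$ supplied by that lemma, $PX_j$ lies in $J_M(Y)$. It also lies in a $\partial_j$-stable space of dimension at most $4k(M+1)$. So the $\partial_j$-stable space it generates is contained in $J_{M'}(Y)\subseteq V\otimes\overline K$, and $PX_j\in W_j$.

The sum of the $W_j$ over the directions of $\Gamma$ is Galois invariant, so it equals $H\otimes\overline K$ for some $H\subseteq V$. We have $PX\in H\otimes\overline K$, which gives $I_m(X,H)=\mathcal S_m$. Since $\dim V=\mathrm{poly}(k,\delta^*)$, part 1 follows from the remark after Definition 2.5.

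For part 2, call a degree *small* if it is at most $(s^*+d)\,\mathrm{poly}(k,\delta^*)$. Clearing denominators gives a polynomial basis of $V$ of small degree. By Cramer's rule, the annihilator of $V$ is spanned by polynomial covectors $\alpha$ of small degree.

The annihilator of $W_j$ is the smallest $\partial_j$-stable space containing these covectors. It is spanned by the $\partial_j^i\alpha$ with $i\le\dim V$. As $\partial_j\beta_j=0$, these are polynomials of small total degree in $(t,\beta_j)$. So $W_j$ is cut out of $V\otimes\overline K$ by a linear system in $\dim V$ unknowns with such coefficients. By Cramer's rule again, it has a basis of vectors $z$ of small total degree in $(t,\beta_j)$.

The traces $\mathrm{Tr}_{K(\beta_j)/K}(\beta_j^iz)$ with $i<\delta$ span $H$. The monic minimal polynomial of $\beta_j$ divides $F(t-by,b)$, so it lies in $\mathbb F[t,b]$ and its total degree equals its degree in $b$. Hence $\mathrm{Tr}(\beta_j^i)$ is a polynomial in $t$ of degree at most $i$, for every $i$. Thus $H$ is spanned by polynomial vectors of small degree, and so is $J_r(H)$. Since $\dim J_r(H)\le\delta(r+1)\dim V$, part 2 follows. ∎

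**Lemma 5.7.** Let $j\le k-2$ and $\theta=\mu_{j+1}\ge2d$. Suppose that $\delta\le66k^5$ and $s\le4k^4\theta$. At cost $d\cdot\mathrm{poly}(k)$, and increasing $\delta$ by at most $33k^4$, we can reduce the number of live lines to at most $2k^3h_j+\theta/32$. If $s<\theta/16$, the term $\theta/32$ can be omitted.

*Proof.* Apply Lemma 5.5 a total of $c_2+1$ times, always with the same $B\ge\delta$. This gives a curve $\Gamma^*$ with
$$\delta^*\le(2k^{c_1})^{c_2+1}B,\qquad s^*\le s/B^{c_2+1}.$$
So the number $p$ in Lemma 5.6 is at most $k^{c_3}B^{c_2}$, for an absolute integer $c_3$. Choose $B=\max(\delta,128k^{c_3+4})$. Then $p=\mathrm{poly}(k)$ and
$$ps^*\le k^{c_3}s/B\le\theta/32 .$$
If $pd>\theta/32$, then $s\le d\cdot\mathrm{poly}(k)$, and we keep $\Gamma$ and freeze all live lines. So assume that $p(s^*+d)\le\theta/16$.

Take $H$ and $m$ from Lemma 5.6. Keep the enlarged $Z$, but *return to the curve $\Gamma$*. There are at most $s$ live lines. Put
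$$\tau=8s/\theta+\tfrac12\le32k^4+\tfrac12,\qquad r=\max(24k^2m^2,66k^4).$$
Composing operators with derivatives shows that $I_i(X,J_r(H))=\mathcal S_i$ for $m\le i\le r$. Lemma 5.4, with $\chi=1$ and $V=J_r(H)$, therefore gives
$$\dim\frac{J_r(G_j)+V}V\le(r+1)\Big(\frac18+\frac{4s}\theta+\frac18\Big)=\frac{\tau(r+1)}2 .$$
By Claim 2.2, some nonzero space $I=I_i(G_j,V)$ with $i\le r$ has a gcd $\chi_0$ of degree at most $\tau$.

Every element of $V$ is a $\Gamma$-wave of width $w=p(r+1)$. By Lemma 2.6(1), each is killed by operators realizing all symbols in $\chi_\Gamma^w\mathcal S_l$, where $l=2(w\delta)^2-w\delta$. Composing operators, we obtain
$$\chi_\Gamma^w\,\mathcal S_l\,I\subseteq I_\rho(G_j),\qquad\rho=2(w\delta)^2+i=\mathrm{poly}(k).$$
The left side has gcd $\chi_\Gamma^w\chi_0$, so $G_j$ is $(\rho,\tau)$-tame. Apply Lemma 5.3 with parameter $128k^4$, noting that $\tau<1$ when $s<\theta/16$. ∎

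### 5.5 Completing the proof

We show, for $j=k-1,\dots,0$ in turn, that we can reach a state with
$$s\le4k^3h_j,\qquad\delta\le1+k^2+66k^4(k-1-j).$$
Each step costs $d\cdot\mathrm{poly}(k)$, and $\delta$ never exceeds $66k^5$.

The vector $v_{k-1}$ is proportional to $u$, so $v_{k-1}\cdot g=0$. Taking residues shows that all live lines are invisible for $k-1$. Lemma 5.2 gives the statement for $j=k-1$.

Suppose that it holds for $j+1$, and put $\theta=\mu_{j+1}$. If $\theta<2d$, then $s\le8k^4d$, and we freeze all live lines. Otherwise $h_{j+1}\le k\theta$, so Lemma 5.7 applies and leaves at most $2k^3h_j+\theta/32$ live lines. If $2k^3h_j\ge\theta/32$, this is the required bound. If not, fewer than $\theta/16$ lines are live, and a second application of Lemma 5.7 leaves at most $2k^3h_j$.

At $j=0$ we have $s\le4k^3d$, and we freeze the remaining live lines. The total cost is $d\cdot\mathrm{poly}(k)$. This proves Theorem 1.4. ∎

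## 6 Conclusions and future research

For generic forms with $N\ge(n^2d)^2$ coefficients, the top fan-in is $N^{\Theta(1)}$ at any formal degree, although two products suffice for approximation. We have not optimized the exponent. It would be interesting to know whether the generic value is $N/\mathrm{poly}(n,d)$.

Our argument differentiates with respect to the coefficients, so it says nothing about polynomials over $\mathbb Q$. In particular, the following remains open.

**Problem 6.1.** Find an explicit family of polynomials with integer coefficients and degree $\mathrm{poly}(n)$ whose top fan-in is superlinear in $n$.

Kumar also asked about polynomials in $\mathsf{VP}$. Applied to forms of large constant degree, Corollary 1.3 shows that no single polynomial in $n$ bounds the top fan-in of all families in $\mathsf{VP}$. It does not give one such family with superpolynomial top fan-in. Positive characteristic, and products of polynomials of bounded degree, also remain open.
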